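\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\TGF}{\mathrm{TGF}}
\newcommand{\ExpTime}{\textnormal{\textsc{ExpTime}}}
\newcommand{\NExpTime}{\textnormal{\textsc{NExpTime}}}
\newcommand{\Tower}{\textnormal{\textsc{Tower}}}
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\At}{\operatorname{At}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\df}{\mathrel{:\Leftrightarrow}}
\newcommand{\p}[1]{\mathsf{#1}}
\newcommand{\First}{\mathsf{First}}
\newcommand{\Last}{\mathsf{Last}}
\newcommand{\Next}{\mathsf{Next}}

\title{The Guarded Fragment with Ordered Nested Equivalences}
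\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fiuk proved that the equality-free Guarded Fragment with $K$ nested equivalence relations is $(K{+}2)$-\ExpTime-complete. We extend this theorem to hierarchies in which the classes are linearly ordered at any $L$ of the $K$ levels. This includes chains of nested total preorders. Satisfiability is $(K{+}L{+}2)$-\ExpTime-complete if the coarsest level is unordered, and $(K{+}L{+}2)$-\NExpTime-complete otherwise. The finite model property fails, but finite satisfiability is decidable as well. It is \Tower-complete already for one total preorder, and complete for the fast-growing class $\mathbf F_4$ when the number of levels is unbounded. We also classify the Triguarded Fragment over these hierarchies, and show that satisfiability remains decidable over trees of unbounded depth.
\end{abstract}

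\section{Introduction}

Data that are grouped hierarchically are often sorted too. Timestamps fall into days and months, and software releases into minor and major versions. Some levels may be sorted while others are not. In an audit log, for example, let $E_2$ relate the events of one account, let $E_1$ relate the events of one account on one day, and let $x<_1y$ say that $x$ and $y$ concern the same account and $x$ has an earlier date. A typical policy reads
\[
\forall x,y\,\big(x<_1y\wedge \p{Lock}(x)\wedge\p{Login}(y)\to
\exists z\,(x<_1z\wedge z<_1y\wedge\p{Unlocks}(z,x))\big).
\]
It needs three variables, and it uses the order both as a guard and outside guards.

\paragraph{Previous work.}
The Guarded Fragment $\GF$ \cite{ABN98} is $2$-\ExpTime-complete \cite{Gra99}. Fiuk \cite{Fiu26} added nested equivalences $E_1\subseteq\dots\subseteq E_K$ to it. He showed that equality then causes undecidability, whereas the equality-free logic has the finite model property and is $(K{+}2)$-\ExpTime-complete. His logic cannot compare classes by an order. Nested total preorders were studied by Fiuk, Kiero\'nski and Michielini \cite{FKM25}, for two variables and finite models. For $\GF$ with three or more variables, we know of no earlier decidability result even for a single total preorder that may be used freely.

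\subsection{Our Contribution}

\paragraph{The logics.}
In $\GF$, quantification has the form $\forall\bar x(\gamma\to\psi)$ or $\exists\bar x(\gamma\wedge\psi)$, where the \emph{guard} $\gamma$ is an atom containing all free variables of $\psi$. No guard is needed if $\psi$ has at most one free variable. The Triguarded Fragment $\TGF$ \cite{RS18} also waives the guard for two free variables. \emph{Throughout, both logics are equality-free.} Constants are allowed, and other function symbols are not.

\paragraph{Ordered nested equivalences.}
The distinguished symbols are interpreted as follows. They may occur anywhere in a formula, alongside arbitrary unconstrained symbols.

\begin{definition}
A \emph{shape} is a pair $(K,O)$ with $K\ge1$ and $O\subseteq\{1,\dots,K\}$. A \emph{hierarchy} of this shape consists of equivalence relations $E_1\subseteq\dots\subseteq E_K$ and, for each $k\in O$, a relation ${<_k}\subseteq E_{k+1}$ induced by a strict linear order on the $E_k$-classes within each $E_{k+1}$-class. Here $E_{K+1}$ denotes the universal relation. We write $\GF[K,O]$ and $\TGF[K,O]$ for the two logics over such structures, and put $L=|O|$.
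\end{definition}

The logic of \cite{Fiu26} is $\GF[K,\emptyset]$. If every level is ordered, the formulas $xE_ky\vee\bigvee_{j\ge k}x<_jy$ define a chain of $K$ nested total preorders, and every such chain arises in this way.

\paragraph{Satisfiability.}
Our first theorem says that each order costs exactly one exponential. The case $L=0$ is due to Fiuk.

\begin{theorem}\label{thm:sat}
For every shape $(K,O)$, satisfiability is
\begin{itemize}
\item $(K{+}L{+}2)$-\ExpTime-complete for $\GF[K,O]$ if $K\notin O$;
\item $(K{+}L{+}2)$-\NExpTime-complete for $\GF[K,O]$ if $K\in O$, and for $\TGF[K,O]$.
\end{itemize}
Without constants, or with a fixed number $m\ge3$ of variables, the same holds with $K+L+1$ in place of $K+L+2$. If the shape is part of the input, the problem is \Tower-complete.
\end{theorem}

\paragraph{Finite satisfiability.}
The sentence $\forall x\exists y\,(x<_ky)$ has only infinite models. For $L\ge1$, finite satisfiability is therefore a separate problem, and there each order costs a whole tower of exponentials. Let $\Tower_L$ be the analogue of \Tower{} for the $L$-fold iterated tower function (see Section~\ref{sec:prelim}).

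\begin{theorem}\label{thm:fin}
For every shape with $L\ge1$, finite satisfiability of $\GF[K,O]$ and of $\TGF[K,O]$ is $\Tower_L$-complete. If the shape is part of the input, it is $\mathbf F_4$-complete. The lower bounds hold with four variables and no constants.
\end{theorem}

For instance, $\GF$ with one total preorder is $4$-\NExpTime-complete over all structures and \Tower-complete over finite ones.

\paragraph{Unbounded depth.}
Decidability of satisfiability is an instance of a more general phenomenon.

\begin{theorem}\label{thm:wqo}
Let $T$ be a set of equality-free universal sentences over a finite relational signature of distinguished symbols. Suppose that
\begin{enumerate}
\item[(a)] for every finite set of colours, the coloured finite models of $T$ are well-quasi-ordered by embeddings, and
\item[(b)] consistency with $T$ is decidable for first-order sentences over the distinguished symbols and additional unary predicates.
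\end{enumerate}
Then satisfiability over models of $T$ is decidable for those $\TGF$ sentences in which no distinguished symbol of arity above two is a guard.
\end{theorem}

This covers the ancestor order of arbitrary forests. It also covers hierarchies with no bound on the number of levels, accessed through the relation ``some class contains $x$ and $y$ but not $z$''.

\subsection{Overview of Technical Sections}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:upper} the upper bounds. The idea behind the latter is to \emph{enlarge} the hierarchy of a model until it has a short description, keeping every pair of points inside a copy of the original. Section~\ref{sec:wqo} proves Theorem~\ref{thm:wqo}. Section~\ref{sec:related} discusses related work and the origins of our tools. Section~\ref{sec:remarks} lists undecidable extensions and an open case.

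\section{Preliminaries}\label{sec:prelim}

Let $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$. A quantity is \emph{$j$-exponential} in $n$ if it is at most $\exp_j(n^{O(1)})$. Put $\tow(n)=\exp_n(1)$, and let $\tow^{(j)}$ be the $j$-fold composition of $\tow$.

The class $\Tower_j$ consists of the problems decidable in time $\tow^{(j)}(e(n))$ for an elementary function $e$, and hardness refers to elementary reductions. Thus $\Tower_1=\Tower$. For every elementary $f$ there is a constant $c$ such that
\begin{equation}\label{eq:absorb}
f(\tow^{(j)}(n))\le\tow^{(j)}(n+c)\qquad(j\ge1).
\end{equation}
The class $\mathbf F_4$ consists of the problems decidable in time $\tow^{(e(n))}(1)$, where $e$ is a fixed iterate of $\tow$. Here reductions may run in time bounded by a fixed iterate of $\tow$. See \cite{Sch16} for these scales. When the shape is part of the input, $K$ is written in unary.

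We write $E_0$ for the identity relation, which is not available in formulas. We speak of the \emph{global} case if the logic is $\TGF$ or $K\in O$, and of the \emph{local} case otherwise. In the global case $E_{K+1}$ may be used as a guard: for $K\in O$, it splits into $xE_Ky$, $x<_Ky$ and $y<_Kx$. Embeddings are injective, preserve colours, and preserve and reflect relations.

We use the following known results.

\begin{fact}[\cite{KR21}; see also \cite{KRS26}]\label{fact:fmp}
Equality-free $\TGF$ with constants and without distinguished symbols has the finite model property.
\end{fact}

\begin{fact}[\cite{Var98,Rab72}]\label{fact:aut}
Emptiness of two-way alternating parity automata on infinite trees is decidable in elementary time. If such an automaton accepts a tree, it accepts a regular one, that is, one with finitely many non-isomorphic subtrees.
\end{fact}

\section{Lower Bounds}\label{sec:lower}

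As in \cite{Fiu26}, each class will encode a number whose digits sit in its subclasses. The new difficulty is that the logic cannot say directly that two classes are adjacent in an order, since this takes an unguarded universal quantifier over a third variable. We shall prove adjacency by existential witnesses.

\subsection{Certified Relations}

A \emph{program} has one rule $P(\bar x)\to\theta_P(\bar x)$ for each of finitely many auxiliary predicates $P$. The body $\theta_P$ is built from literals by $\wedge,\vee,\exists$, and auxiliary predicates occur in it only positively. Over any structure for the other symbols, the program has a greatest solution. A relation is \emph{certified} if it is defined in this solution by a formula of the same kind as the bodies. A tuple in a certified relation stays in it when the structure is extended.

A \emph{requirement} has the form $\exists x\,\theta$, $\forall x\,\theta$ or $\forall x,y(\gamma\to\theta)$, where $\theta$ is certified and $\gamma$ is a distinguished guard. A structure meets the requirements if and only if it expands to a model of the conjunction of the requirements and the universally closed rules. Indeed, every solution of the rules is contained in the greatest one. This conjunction is guarded once its existential quantifiers receive fresh guards, which can be interpreted as full relations.

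It therefore suffices to write programs and requirements. Our recursions are well-founded wherever we evaluate them, so we write rules as definitions, with the symbol $\df$.

\subsection{Implementing Large Counters}

We alternate between two notions.
\begin{itemize}
\item We have \emph{numerals of range $N$ at level $k$} if the requirements so far give each $E_k$-class a value in $\{0,\dots,N-1\}$ and the following five relations are certified, where $\val(x)$ is the value of the class of $x$:
\[
\val(x)=0,\quad \val(x)=N-1,\quad \val(x)=\val(y),\quad \val(x)<\val(y),\quad \val(x)+1=\val(y).
\]
Moreover, each value must be attained by a finite structure that consists of one $E_k$-class and meets the requirements.
\item We have a \emph{ruler of length $\ell$ at level $k$} if each $E_k$-class contains a sequence of $\ell$ disjoint nonempty sets, its \emph{cells}, and the following relations are certified: $\First(x)$ and $\Last(x)$, for membership in a first or last cell; $\Next(x,y)$, for consecutive cells of one class; and $\p{Apart}(x,y)$, for not sharing a cell. Moreover, some finite structure consisting of one $E_k$-class must meet the requirements.
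\end{itemize}
Values and cells will depend only on the class concerned. All requirements introduced up to level $k$ will have the form $\forall x\,\theta$ or a guard that implies $E_k$. They are thus preserved when $E_k$-classes are placed side by side.

\paragraph{Reading rulers.}
Given a ruler at level $k$, label the elements by letters of a finite alphabet, using fresh unary predicates. Require $E_k$-related elements to satisfy $\p{Apart}$ or to have equal labels. Each class then spells a word of length $\ell$, and every such word is possible. A \emph{two-head automaton} is a nondeterministic finite automaton that reads two words from left to right, advancing one head per step.

\begin{lemma}\label{lem:read}
For each two-head automaton, a three-variable program of polynomial size certifies that the automaton accepts the words spelled by the classes of $x$ and $y$. Consequently, a ruler of length $\ell$ yields numerals of range $2^\ell$ at the same level.
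\end{lemma}
\begin{proof}
Let the quantifier-free formulas $\alpha_q$ and $\delta^i_{qq'}$ test whether the labels of $x,y$ allow acceptance in state $q$, respectively a move of head $i$ with a change of state from $q$ to $q'$. Put
\begin{align*}
P_q(x,y)\df{}&(\Last(x)\wedge\Last(y)\wedge\alpha_q)\\
&\vee\textstyle\bigvee_{q'}\big(\delta^1_{qq'}\wedge\exists z(\Next(x,z)\wedge P_{q'}(z,y))\big)\\
&\vee\textstyle\bigvee_{q'}\big(\delta^2_{qq'}\wedge\exists z(\Next(y,z)\wedge P_{q'}(x,z))\big).
\end{align*}
Acceptance is $\exists z(xE_kz\wedge\First(z)\wedge\exists x(yE_kx\wedge\First(x)\wedge P_{q_0}(z,x)))$. The five relations on binary numbers are recognised by fixed automata.
\end{proof}

\paragraph{Base level.}
With $n$ unary predicates as bits, quantifier-free formulas give numerals of range $2^n$ at level $0$.

With constants and unboundedly many variables we obtain range $2^{2^n}$, as in \cite{RS18,Fiu26}. Take constants $0,1$ with $\p{One}(1)\wedge\neg\p{One}(0)$, and store the bits of $x$ in the atoms $B(x,\bar z)$ for $\bar z\in\{0,1\}^n$. A finite automaton reads the bits of $x$ and $y$ in parallel by means of predicates $P_q(x,y,\bar z)$. The rule uses $\p{One}$ to detect the last address, or else to find the least $i$ with $z_i=0$. In the latter case it calls $P_{q'}(x,y,0,\dots,0,1,z_{i+1},\dots,z_n)$. This program has size polynomial in $n$.

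Level $0$ is used below only through the five relations. We may therefore treat values of elements as freely chosen labels, and add either encoding once a structure has been built.

\paragraph{Passing to the next level.}
In the next three lemmas we start from numerals of range $N\ge2$ at level $k$, where $k=K$ is allowed only in the global case. Each lemma adds rules and requirements of constant total size.

\begin{lemma}\label{lem:plain}
Three variables suffice for a ruler of length $N$ at level $k+1$.
\end{lemma}
\begin{proof}
Require that the $E_{k+1}$-class of each $x$ contains the value $0$ and, unless $\val(x)=N-1$, the value $\val(x)+1$. The $i$th cell consists of the elements of value $i$.
\end{proof}

Now let $k\in O$, and keep the two requirements just given. We view an $E_{k+1}$-class as a word whose \emph{letters} are its $E_k$-classes, and call the value of a letter its \emph{rank}. We write $<$ for $<_k$. All variables of a rule or requirement are tacitly confined to one $E_{k+1}$-class.

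\begin{lemma}\label{lem:zimin}
If $k\in O$, three variables suffice for a ruler of length $2^N-1$ at level $k+1$.
\end{lemma}
\begin{proof}
We require the following.
\begin{enumerate}
\item Between two letters of equal rank there is a letter of higher rank.
\item Between two letters of positive ranks $r,r'$ there is a letter of rank $\min(r,r')-1$.
\item A letter of rank $r>0$ has letters of rank $r-1$ on both sides.
\end{enumerate}
Let $Z_r$ be the subword formed by the letters of rank at least $r$. Then $Z_{N-1}$ is a single letter. By downward induction, $Z_r$ has exactly one letter of rank $r$ in each gap of $Z_{r+1}$, the two outer gaps included. There is at most one by the first requirement. There is at least one by the other two, because each gap borders on a letter of rank $r+1$.

Thus $Z_0$ is the Zimin word: its positions are $1,\dots,2^N-1$, and the rank at position $j$ is the exponent of $2$ in $j$. Conversely, this word meets the requirements. Its letters are our cells, so $\p{Apart}$ is the complement of $E_k$.

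Write $|x|$ for the position of $x$, and $h$ for the larger of the ranks of $x$ and $y$. Define
\[
R(x,y)\df h=N-1\ \vee\ \exists z\,\big(\val(z)=h+1\wedge((z<x\wedge R(z,y))\vee(y<z\wedge R(x,z)))\big).
\]
We claim that $R(x,y)$ holds exactly when $X\ge Y$, where $X=\lfloor |x|/2^{h+1}\rfloor$ and $Y=\lfloor |y|/2^{h+1}\rfloor$. For $h=N-1$ both numbers are $0$. Otherwise the letters $z$ of rank $h+1$ have positions $j2^{h+1}$ with $j$ odd. By downward induction on $h$, the first alternative says $Y\le j\le X$ and the second says $Y\le j-1\le X$. One of them can be met exactly when $Y\le X$.

The positions form a complete binary tree in infix order: the children of a letter $z$ of rank $r>0$ are at $|z|\pm2^{r-1}$. By the claim, the child relation is
\[
\p{Child}(x,z)\df\val(x)+1=\val(z)\wedge R(x,z)\wedge R(z,x).
\]
Now put
\begin{align*}
\p{Spine}(x)&\df\val(x)=N-1\vee\exists z\,(\p{Child}(x,z)\wedge x<z\wedge\p{Spine}(z)),\\
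\p{Up}(x,y)&\df\exists z\,\big(\p{Child}(x,z)\wedge((x<z\wedge zE_ky)\vee(z<x\wedge\p{Up}(z,y)))\big).
\end{align*}
Then $\p{Spine}$ is the leftmost branch, and $\p{Up}(x,y)$ says $|y|=|x|+2^{\val(x)}$. Reversing the order gives $\p{Up}'(x,y)$, which says $|y|=|x|-2^{\val(x)}$. Hence $\First(x)$ is $\p{Spine}(x)\wedge\val(x)=0$, and $\Last$ is symmetric. Finally, one of any two consecutive positions is odd, so
\[
\Next(x,y)\df(\val(x)=0\wedge\p{Up}(x,y))\vee(\val(y)=0\wedge\p{Up}'(y,x)).\qedhere
\]
\end{proof}

\subsection{Larger Counters in Finite Models}

In a finite model, one ordered level can hold $N$ layers of nested counters in the style of Stockmeyer \cite{Sto74}. Let $n_0=1$ and $n_{r+1}=2^{n_r}+1$, so that $n_r\ge\tow(r)$.

\begin{lemma}\label{lem:tower}
If $k\in O$, then over finite structures four variables suffice for a ruler of length $n_{N-1}$ at level $k+1$.
\end{lemma}
\begin{proof}
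Using unary predicates that are constant on $E_k$-classes, give each letter three bits: a \emph{digit}, a \emph{parity} and a \emph{flag}. Let $R_r$ be the sequence of flagged letters of rank $r$, and let $i(w)$ be the index of $w$ in this sequence, counted from $0$. An \emph{$r$-block} is a maximal interval with no letter of rank above $r$. We turn every $R_r$ into a ruler. Since ranks can be compared, one set of rules serves all $r$.

\smallskip\noindent\emph{Rules.}
On flagged letters of rank $0$, let $\First$ and $\Last$ be true and $\Next$ false. For $u,v,z\in R_{r+1}$ and $w,w'\in R_r$, put
\begin{align*}
\p{Far}(u,v,w)&\df(\First(w)\wedge u<v)\vee\exists w'(\Next(w',w)\wedge\p{Two}(u,v,w')),\\
\p{Two}(u,v,w)&\df\exists z(\p{Far}(u,z,w)\wedge\p{Far}(z,v,w)),\\
\p{Dy}(u,v,w)&\df\p{Far}(u,v,w)\wedge\exists z\big((\p{Far}(z,u,w)\wedge\p{Par}(z,v,w))\\
&\hspace{11em}\vee(\p{Far}(v,z,w)\wedge\p{Par}(u,z,w))\big),\\
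\p{Par}(u,v,w)&\df\Last(w)\vee\exists w'(\Next(w,w')\wedge\p{Dy}(u,v,w')),\\
\First(u)&\df\exists v,w(\Last(w)\wedge\p{Two}(u,v,w)),\\
\Last(v)&\df\exists u,w(\Last(w)\wedge\p{Two}(u,v,w)),\\
\Next(u,v)&\df\exists w(\First(w)\wedge\p{Dy}(u,v,w)).
\end{align*}
In the second group we still have $w,w'\in R_r$. The variables $u,v,s$ now range over all letters of rank $r+1$, and $z,z'$ over all letters of rank $r$.
\begin{align*}
\p{Left}(u,z,w)&\df u<z\wedge\big(\First(w)\vee\exists w'(\Next(w',w)\wedge\exists z'(z'<z\wedge\p{Left}(u,z',w')))\big),\\
\p{Right}(z,v,w)&\df z<v\wedge\big(\Last(w)\vee\exists w'(\Next(w,w')\wedge\exists z'(z<z'\wedge\p{Right}(z',v,w')))\big),\\
\p{Dig}_a(u,v,w)&\df\exists z(z\text{ has digit }a\wedge\p{Left}(u,z,w)\wedge\p{Right}(z,v,w)),\\
\p{Pair}_{ab}(u,v,w)&\df\exists s(\p{Dig}_a(u,s,w)\wedge\p{Dig}_b(s,v,w)),\\
\p{Less}(u,v,w)&\df\p{Pair}_{01}(u,v,w)\vee\textstyle\bigvee_a\big(\p{Pair}_{aa}(u,v,w)\wedge\exists w'(\Next(w,w')\wedge\p{Less}(u,v,w'))\big).
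\end{align*}
No subformula has more than four free variables, so four variables suffice.

\smallskip\noindent\emph{Requirements.}
\begin{enumerate}
\item[(i)] No flagged letter is preceded by a letter of higher rank.
\item[(ii)] Between two letters of rank $0$ there is a letter of higher rank.
\item[(iii)] For each letter, some flagged letter of the same rank satisfies $\First$.
\item[(iv)] If $u<v$ have equal positive rank and equal parity, then a letter of higher rank lies between them or $\exists w(\First(w)\wedge\p{Less}(u,v,w))$.
\end{enumerate}

\noindent\emph{Correctness.}
We show by induction on $r$ that every $r$-block has at most $n_r$ letters of rank $r$, that $|R_r|=n_r$, and that $\First,\Last,\Next$ have their intended meaning on $R_r$. By (i), $R_r$ lies in a single $r$-block. The case $r=0$ thus follows from (ii) and (iii).

Assume the claim for $r$. Then $\p{Dig}_a(u,v,w)$ says that some letter $z$ of rank $r$ and digit $a$ lies between $u$ and $v$, with at least $i(w)$ letters of rank $r$ between $u$ and $z$, and at least $n_r-1-i(w)$ between $z$ and $v$. If the interval between $u$ and $v$ is an $r$-block, this forces it to have exactly $n_r$ letters of rank $r$, with digit $a$ at index $i(w)$.

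Let $s_0<\dots<s_j$ be the letters of rank $r+1$ in some $(r+1)$-block; here we use finiteness. Their parities alternate by (iv), since $\p{Less}(u,v,w)$ needs a letter of rank $r+1$ between $u$ and $v$. So (iv) applies to each pair $s_{i-1},s_{i+1}$, and the only possible witness $s$ is $s_i$. If $j\ge2$, it follows that the $j$ gaps carry strictly increasing $n_r$-digit numbers. In any case $j\le2^{n_r}$, which is the first assertion.

Next, $\p{Far}(u,v,w)$ says $i(v)-i(u)\ge2^{i(w)}$. By (iii), two indices in $R_{r+1}$ differ by at least $2^{n_r}$. Hence $|R_{r+1}|=n_{r+1}$, and $\First$ and $\Last$ are correct. By downward induction on $i(w)$, the atom $\p{Dy}(u,v,w)$ says that $2^{i(w)}$ divides $i(u)$ and $i(v)=i(u)+2^{i(w)}$. Indeed, two adjacent intervals of length at least $2^{i(w)}$ fit into one of length $2^{i(w)+1}$ only as its halves. Thus $\Next$ is correct too.

\smallskip\noindent\emph{Existence.}
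For $\beta\in\{0,1\}^{n_r}$ we define a word $W_r(\beta)$. Let $W_0(\beta)$ be one letter of rank $0$ with digit $\beta$, and let
\[
W_{r+1}(\beta)=s_0\,W_r(\beta_1)\,s_1\cdots W_r(\beta_j)\,s_j\qquad(j=2^{n_r}).
\]
Here $\beta_1<\dots<\beta_j$ are all the $n_r$-digit strings, and the letters $s_i$ have rank $r+1$, alternating parities, and the digits of $\beta$. Take $W_0(\bar0)\cdots W_{N-1}(\bar0)$, and flag the letters of rank $r$ in its $r$th factor, counting from $0$. Requirements (i)--(iii) hold. In (iv), choose for $s$ the next letter after $u$ that has the rank of $u$. This works because $\p{Dig}_b(s,v,w)$ stays true when $v$ moves to the right.

The cells of the desired ruler are the letters of $R_{N-1}$. They are $E_k$-classes, recognised by their rank and flag, so $\p{Apart}$ is certified.
\end{proof}

\subsection{Complexity Lower Bounds}

\paragraph{Satisfiability.}
Start with range $2^n$ at level $0$. Climb the levels using Lemma~\ref{lem:zimin} for $k\in O$ and Lemma~\ref{lem:plain} otherwise, and apply Lemma~\ref{lem:read} in between. The ruler lengths satisfy $\ell_1=2^n$, and $\ell_{k+1}$ is $2^{2^{\ell_k}}-1$ or $2^{\ell_k}$, respectively.

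In the local case this gives $\ell_K\ge\exp_{K+L}(n-K)$. Take an alternating Turing machine that halts on all branches, and let each $E_K$-class spell a configuration. Lemma~\ref{lem:read} certifies the two step relations, the kind of the current state, and the property of being the initial configuration for a given input. Add a rule saying that $\p{Acc}(x)$ holds if the configuration of $x$ is accepting, or is existential and has a successor in $\p{Acc}$, or is universal and has both successors in $\p{Acc}$. Require an initial configuration in $\p{Acc}$. For a machine running in space $\ell_K$, the result is satisfiable if and only if the input is accepted. Since alternating space is deterministic exponential time \cite{CKS81}, we obtain $(K{+}L{+}1)$-\ExpTime-hardness.

In the global case we reach $\ell_{K+1}\ge\exp_{K+L+1}(n-K-1)$. Accepting computations $c_0\#c_1\#\cdots$ of a nondeterministic machine, followed by padding, are recognised by a two-head automaton with both heads on the same word: one head runs a configuration ahead of the other. A computation of $t$ steps needs $O(t^2)$ cells. Requiring that the ruler spells such a word gives $(K{+}L{+}1)$-\NExpTime-hardness.

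Both reductions use three variables and no constants. Starting with range $2^{2^n}$ adds one exponential. The sentences have size polynomial also in $K$, which gives \Tower-hardness for unbounded shapes.

\paragraph{Finite satisfiability.}
Use Lemma~\ref{lem:tower} in place of Lemma~\ref{lem:zimin}. An ordered level now turns length $\ell$ into length at least $\tow(\ell)$, so the last ruler has length at least $\tow^{(L)}(n)$. Require, as above, that some class spells an accepting computation. With $n$ elementary in the input length, this proves $\Tower_L$-hardness. Taking $K=L=n$ proves $\mathbf F_4$-hardness.

\section{Upper Bounds}\label{sec:upper}

\subsection{Normal Form and Skeletons}

Pass to negation normal form and name the quantified subformulas by fresh predicates, possibly nullary. This standard polynomial reduction preserves satisfiability and finite satisfiability, and adds no constants or variables. It produces a sentence
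\[
\varphi=\textstyle\bigwedge_i\forall\bar x_i\,(\gamma_i\to\exists\bar y_i\,\psi_i).
\]
Here $\psi_i$ is quantifier-free, the tuples may be empty, and $|\bar x_i|+|\bar y_i|\le m$, where we take $m\ge2$. Each $\gamma_i$ is an atom containing all of $\bar x_i$, or is $\top$. In the latter case $|\bar x_i|\le1$, or $|\bar x_i|\le2$ in the global case.

Let $C$ be the set of constants. For a set $X$ of formal \emph{nodes}, let $\At(X)$ consist of the atoms obtained from non-distinguished atoms of $\varphi$ by substituting members of $X\cup C$ for the variables. Then $|\At(X)|\le|\varphi|(|X|+|C|+1)^m$. Fix a set $g\subseteq\At(\emptyset)$, meant to list the true ground atoms; our algorithms try every $g$. A \emph{$1$-type} is a subset of $\At(\{x\})$ with ground part $g$. The set $\Lambda$ of \emph{colours} is the disjoint union of $C$ and the set of $1$-types. Both $|\Lambda|$ and the number of choices of $g$ are doubly exponential in $|\varphi|$. They are singly exponential if $C=\emptyset$ or $m$ is fixed.

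\paragraph{Skeletons and bags.}
A \emph{skeleton} is a countable hierarchy whose points are coloured by $\Lambda$. Points coloured by $1$-types are \emph{ordinary}. A skeleton is \emph{proper} if it has an ordinary point and each constant colours exactly one point.

A \emph{bag} over a proper skeleton is a triple $(X,\pi,\tau)$ in which
\begin{itemize}
\item $X$ is a set of at most $m$ nodes;
\item $\pi$ maps each node to an ordinary point, its \emph{position}, and need not be injective;
\item $\tau\subseteq\At(X)$ has ground part $g$, and $\tau\cap\At(\{x\})$ is the colour of $\pi(x)$ for each $x\in X$.
\end{itemize}
The position of a constant is the point that it colours. Under an assignment into $X\cup C$, a bag evaluates each atom of $\varphi$: the distinguished atoms by positions, and the others by $\tau$.

A \emph{demand} of a bag is a pair $(i,f)$ such that $f\colon\bar x_i\to X\cup C$ makes $\gamma_i$ true. Let $X_f$ be the set of nodes in the range of $f$. A second bag \emph{answers} the demand if it contains $X_f$, agrees with the first on the positions of $X_f$ and on $\At(X_f)$, and makes $\psi_i$ true under some extension of $f$. A set of bags is \emph{closed} if every demand of a member is answered by a member. A bag is \emph{winning} if it belongs to a closed set. Renaming nodes preserves winning bags, and so do embeddings between proper skeletons.

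A pair of ordinary points, possibly equal, is \emph{good} if it is the pair of positions of a winning bag with two nodes. It is \emph{relevant} if we are in the global case or the points are $E_K$-related. A skeleton is \emph{good} if it is proper and all its relevant pairs are good.

\begin{lemma}\label{lem:skeleton}
The sentence $\varphi$ is satisfiable if and only if there is a good skeleton for some $g$. It is finitely satisfiable if and only if there is a finite good skeleton for some $g$.
\end{lemma}
\begin{proof}
Given a countable model $\mathfrak A$, colour its elements by their $1$-types. For each $c\in C$, add a duplicate of $c^{\mathfrak A}$ with colour $c$. Every map from at most $m$ nodes into $\mathfrak A$ induces a bag, and these bags form a closed set. The skeleton is therefore good, and it is finite if $\mathfrak A$ is.

Conversely, let $D$ be good. We \emph{place} winning bags one at a time, so that any two agree on their common nodes and on the atoms over these. Start with any winning bag with two nodes. Then perform all tasks of the following two kinds, in a fair order.
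\begin{enumerate}
\item For a demand $(i,f)$ of a placed bag, place a winning answer whose nodes outside $X_f$ are new.
\item For two distinct nodes that share no placed bag and whose positions form a relevant pair, place a winning bag on just these nodes, with these positions.
\end{enumerate}
The first step preserves agreement because all old nodes of the new bag lie in $X_f$. In the second step, the new bag shares at most one node with each old bag, and the atoms over one node are determined by its position.

The model consists of all nodes and all constants. The distinguished relations are pulled back from $D$ along the position map. They form a hierarchy, since the axioms of hierarchies are universal and equality-free. Any other atom is true if and only if some placed bag contains it. Suppose that an assignment satisfies $\gamma_i$. Then its nodes lie in a common placed bag. This is immediate for a non-distinguished guard, and follows from the second kind of task for the other guards. The first kind of task has supplied witnesses. Hence $\varphi$ holds.

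Finally, let $D$ be finite. Add to $\varphi$ that fresh unary predicates $U_d$, for $d\in D$, partition the domain. For each distinguished symbol $R$ add
\[
\textstyle\forall x,y\,\big(R(x,y)\leftrightarrow\bigvee_{(d,d')\in R^D}(U_d(x)\wedge U_{d'}(y))\big).
\]
The model just built satisfies this $\TGF$ sentence, with $U_d$ recording position $d$. Regarding all symbols as unconstrained, we get a finite model from Fact~\ref{fact:fmp}. Its distinguished relations are again pulled back from $D$, so they form a hierarchy.
\end{proof}

\subsection{Covers}

A \emph{$0$-object} is a coloured point. A \emph{$(k{+}1)$-object} is a nonempty countable word of $k$-objects, whose order is ignored if $k\notin O$. Thus $k$-objects are the possible $E_k$-classes, and skeletons are $(K{+}1)$-objects.

We say that $D'$ \emph{covers} $D$, and write $D\sqsubseteq D'$, if any two points of $D'$, possibly equal, lie in the image of some embedding of $D$ into $D'$. We use this notion both for objects and for words over a finite alphabet. The following properties are immediate.
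\begin{itemize}
\item The relation $\sqsubseteq$ is reflexive and transitive.
\item If a word or object is cut into intervals and each is replaced by a cover, the result is a cover.
\item A cover of words remains a cover when objects are substituted for the letters.
\end{itemize}

\begin{lemma}\label{lem:cover}
Every cover of a good skeleton is good.
\end{lemma}
\begin{proof}
Any two points coloured by the same constant lie in one copy of the good skeleton, so they coincide. Thus the cover is proper. Each relevant pair also lies in such a copy, and embeddings preserve winning bags.
\end{proof}

For a finite nonempty alphabet $\Gamma$, let $\eta(\Gamma)$ be the rational order, labelled so that every letter of $\Gamma$ occurs densely. Every countable word over $\Gamma$ embeds into each of its nonempty open intervals.

\begin{lemma}\label{lem:dense}
A countable word with $N$ distinct letters is covered by a concatenation of fewer than $2^N$ factors, each of which is a letter or has the form $\eta(\Gamma)$.
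\end{lemma}
\begin{proof}
We use induction on $N$; the empty word needs no factors. Let $\Gamma$ be the set of letters of the word $w$. Suppose first that for all $a,b\in\Gamma$, possibly equal, some $a$ strictly precedes some $b$. Given two distinct positions of $\eta(\Gamma)$, choose positions of $w$ with the same letters in the same order, and embed the three remaining intervals separately. Thus $w\sqsubseteq\eta(\Gamma)$.

Otherwise fix $a,b$ for which this fails. If $a=b$, then $w=uav$ and $a$ occurs in neither $u$ nor $v$. If $a\ne b$, then $w=uv$ with no $a$ in $u$ and no $b$ in $v$. In both cases, induction gives at most $2(2^{N-1}-1)+1$ factors.
\end{proof}

\paragraph{Terms.}
A \emph{$0$-term} is a colour. A \emph{$(k{+}1)$-term} is a nonempty finite sequence of \emph{factors}. A factor is a $k$-term or a \emph{star} $\Gamma^*$, where $\Gamma$ is a nonempty finite set of $k$-terms. A term $t$ denotes an object $\sem t$, obtained by reading each $\Gamma^*$ as $\eta(\Gamma)$. It also denotes finite objects $t[n]$, obtained by reading each $\{s_1,\dots,s_j\}^*$ as $(s_1\cdots s_j)^n$. We regard $t[n]$ as a substructure of $\sem t$.

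The \emph{address} of a point is the leaf of the syntax tree of $t$ from which it comes. By construction, $\sem t$ carries an order $<_k$ at every level, including $0$, even though the skeleton ignores the orders with $k\notin O$. A \emph{symmetry} is a permutation preserving addresses and all the relations $E_k$ and $<_k$.

\begin{lemma}\label{lem:sym}
Two finite tuples of $\sem t$ with the same addresses and the same relations $E_k$ and $<_k$, for all $k\ge0$, are related by a symmetry. Every set of $n$ points is moved into $t[n]$ by a symmetry.
\end{lemma}
\begin{proof}
We use induction on the level of $t$. In each top-level star, the tuples meet finitely many letters, and these correspond in order and label. By back-and-forth, the correspondence extends to an automorphism of $\eta(\Gamma)$. Apply induction inside corresponding letters, and inside the factors that are not stars. For the second assertion, move the $i$th letter met in a star into the $i$th repetition, and again apply induction.
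\end{proof}

Consequently, the bags over a proper skeleton $\sem t$ have finitely many orbits under symmetries and renaming, and all orbits have representatives over $t[m]$. Start with all orbits, and repeatedly delete those having a demand that no remaining bag answers. This computes the winning bags, and hence the good pairs, in time polynomial in
\begin{equation}\label{eq:time}
(m^{K+1}|t|)^m\cdot2^{|\varphi|(m+|C|+1)^m}.
\end{equation}

\subsection{Decision Procedure}

We define sets $S_k$ of $k$-terms, starting with $S_0=\Lambda$. If $k\in O$, let $S_{k+1}$ consist of the terms over $S_k$ with fewer than $2^{|S_k|}$ factors. If $k\notin O$, let it consist of the terms to which each $s\in S_k$, in a fixed order, contributes nothing, the factor $s$, or the factor $\{s\}^*$.

\begin{lemma}\label{lem:canonical}
Every $k$-object is covered by $\sem s$ for some $s\in S_k$.
\end{lemma}
\begin{proof}
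The case $k=0$ is trivial. Given a $(k{+}1)$-object, first cover its letters by induction. This gives a word over $S_k$. If $k\in O$, apply Lemma~\ref{lem:dense}. Otherwise raise every multiplicity that is at least two to $\aleph_0$. This yields a cover, because two points meet at most two letters.
\end{proof}

Put $b_k=|S_k|2^{|S_k|}$ for $k\in O$, and $b_k=|S_k|$ otherwise. Then $|S_{k+1}|\le4^{b_k}$, and the terms of $S_{K+1}$ have at most $b_0\cdots b_K$ leaves. By induction, $b_k$ is $(k+|O\cap\{1,\dots,k\}|)$-exponential in $|\Lambda|$. For a fixed shape, the size of these terms and the quantity \eqref{eq:time} are therefore $(K{+}L{+}2)$-exponential in $|\varphi|$. They are $(K{+}L{+}1)$-exponential if $C=\emptyset$ or $m$ is fixed.

\paragraph{The global case.}
Guess $t\in S_{K+1}$ and test whether $\sem t$ is good. This is correct by Lemmas~\ref{lem:skeleton}, \ref{lem:cover} and~\ref{lem:canonical}.

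\paragraph{The local case.}
Here the guess can be avoided. Try all sequences $s_1,\dots,s_j\in S_K$ in which every term contains a constant and every constant occurs exactly once, outside all stars. There are at most $(|S_K|+1)^{|C|}$ such sequences. For each of them, proceed as follows.
\begin{enumerate}
\item Let $\Gamma$ be the set of constant-free terms in $S_K$. Write $t=s_1\cdots s_j\Gamma^*$, omitting the star if $\Gamma$ is empty.
\item While some copy of $\sem s$ in $\sem t$, with $s\in\Gamma$, contains a pair that is not good in $\sem t$, delete $s$ from $\Gamma$ and update $t$.
\item Accept if the final $t$ is nonempty and $\sem t$ is good.
\end{enumerate}
Acceptance implies satisfiability by Lemma~\ref{lem:skeleton}.

Conversely, take a good skeleton and cover each of its $E_K$-classes by Lemma~\ref{lem:canonical}. The result $D$ is good. Let $s_1,\dots,s_j$ describe its classes with constants, and let $\Gamma_0$ be the set of terms describing the others. As long as $\Gamma_0\subseteq\Gamma$, the skeleton $D$ embeds into $\sem t$. Since level $K$ is unordered, the image can be made to contain all the $\sem{s_i}$ and any one prescribed copy of a member of $\Gamma_0$. So the relevant pairs in these classes are good, and no member of $\Gamma_0$ is ever deleted. When the loop stops, the pairs within all other classes are good as well, and the procedure accepts.

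Both procedures run within the bounds of Theorem~\ref{thm:sat}. If the shape is part of the input, they run in time $\tow(O(K+|\varphi|))$. This completes the proof of Theorem~\ref{thm:sat}.

\subsection{Finite Satisfiability}

We now need finite covers. A dense factor cannot simply be replaced by a long periodic word, because neighbouring positions of that word need not lie in a copy of the original. We also have to recognise when finitely many points suffice to answer all demands.

\paragraph{Finite covers.}
An \emph{expression} is built from letters by concatenation and an operation $e\mapsto e^\sharp$. Its \emph{instance} $e(n)$ is the word obtained by reading every $\sharp$ as the exponent $n$. For $n\ge2$ we have $u^n\sqsubseteq u^{n+1}$, since any two positions miss one of the copies of $u$. By induction on $e$,
\begin{equation}\label{eq:mono}
e(n)\sqsubseteq e(n')\qquad(2\le n\le n').
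\end{equation}
The same holds if only some of the exponents are raised.

\begin{lemma}\label{lem:fincover}
A finite word with $N$ distinct letters is covered by all sufficiently large instances of some expression of length at most $\tow(O(N))$.
\end{lemma}
\begin{proof}
We construct a length bound $\lambda_N$ by induction, with $\lambda_0=0$. Let $\Gamma$ be the set of letters of the word $w$. Repeatedly cut off a shortest prefix containing all of $\Gamma$, and attach the final remainder to the last piece. Each piece has the form $uav$, where $u$ and $v$ each have fewer than $N$ distinct letters. By induction,
\[
w\sqsubseteq w_1=\delta_1\cdots\delta_r,
\]
where each \emph{block} $\delta_s$ contains all of $\Gamma$ and is an instance of an expression of length at most $2\lambda_{N-1}+1$. We use a common exponent $n\ge2$ and identify blocks with their expressions. There are at most $d=(N+4)^{2\lambda_{N-1}+1}$ different blocks. If no block repeats, then $r\le d$ and we are done.

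Otherwise choose $i<i'$ with $\delta_i=\delta_{i'}$ and $i'$ least, and $j<j'$ with $\delta_j=\delta_{j'}$ and $j$ greatest. Then $i\le j$. Consider the graph on blocks with the edges $\delta_s\to\delta_{s+1}$, and let $Q$ be a shortest walk from $\delta_i$ to $\delta_j$, both ends included. With $h=|w_1|$, put
\[
w_2=\delta_1\cdots\delta_{i-1}\,(\delta_i\cdots\delta_{i'-1})^{2h}\,Q\,(\delta_{j+1}\cdots\delta_{j'})^{2h}\,\delta_{j'+1}\cdots\delta_r.
\]
This is a walk from $\delta_1$ to $\delta_r$. Without its two exponents it has at most $3d$ blocks.

We show that $w_1\sqsubseteq w_2$. Note that any $h$ blocks contain every word over $\Gamma$ of length at most $h$ as a subsequence. Call a position of $w_2$ \emph{early} if it lies in the first $h$ blocks, and \emph{late} if it lies in the last $h$. Consider positions $p<q$ with letters $a,b$.

\smallskip\noindent\emph{Case 1: $q$ is not late.}
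Let $B$ be the block of $p$, and $B'$ the next block. Choose an occurrence $q'$ of $b$ in $BB'$ with $p<q'\le q$: take $q$ if it lies in $BB'$, and otherwise any $b$ in $B'$. We have $BB'=\delta_s\delta_{s+1}$ for some $s$, and $s$ can be chosen so that $\delta_1\cdots\delta_{s-1}$ embeds before $B$. If $p$ is not early, any such $s$ will do. If $p$ is early, then $B$ precedes $Q$, and we take the index $s<i'$ from which $B$ was copied.

Now embed $\delta_1\cdots\delta_{s-1}$ before $B$, and map the positions of $\delta_s\delta_{s+1}$ before $q'$ identically into $BB'$. Send $q'$ to $q$, and embed the rest of $w_1$ in the last $h$ blocks. The image contains $p$ and $q$.

\smallskip\noindent\emph{Case 2: $p$ is not early.}
This is symmetric to Case 1.

\smallskip\noindent\emph{Case 3: $p$ is early and $q$ is late.}
The first $a$ of $w_1$ lies in $\delta_1$, and the last $b$ lies in $\delta_r$, where $r\ge2$. Send them to $p$ and $q$. The prefix before this $a$ and the suffix after this $b$ fit, because $w_2$ also begins with $\delta_1$ and ends with $\delta_r$. The middle part fits because at least $h$ blocks separate $p$ from $q$.

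\smallskip
Replace the two exponents by $\sharp$ and apply \eqref{eq:mono}. We may thus take $\lambda_N=3d(2\lambda_{N-1}+1)+6$, which is $\tow(O(N))$.
\end{proof}

A \emph{$0$-pattern} is a colour, and a \emph{$(k{+}1)$-pattern} is a nonempty expression whose letters are $k$-patterns. The instance $p(n)$ of a pattern uses the exponent $n$ at all levels, and \eqref{eq:mono} holds for patterns too.

Repeat the proof of Lemma~\ref{lem:canonical}, using Lemma~\ref{lem:fincover} at ordered levels and $s^\sharp$ in place of $\{s\}^*$ at unordered ones. We obtain computable finite sets $P_k$ of patterns such that every finite $k$-object is covered by all large instances of some member of $P_k$. The number and size of the patterns grow elementarily at an unordered level, and from $z$ to $\tow(O(z))$ at an ordered one. By Lemmas~\ref{lem:skeleton} and~\ref{lem:cover},
\begin{equation}\label{eq:fincrit}
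\varphi\text{ is finitely satisfiable}\iff p(n)\text{ is good for some }g,\ p\in P_{K+1}\text{ and }n\ge2.
\end{equation}

\paragraph{Winning with finitely many points.}
It remains to eliminate the quantifier over $n$. We first do this for a single pair.

\begin{lemma}\label{lem:bounded}
Let $t$ be a term such that $\sem t$ is a proper skeleton, and mark two ordinary points, possibly equal, that lie outside all stars. One can decide, in time elementary in $|t|+|\varphi|+K$, whether the marked pair is good in $t[n]$ for some $n$.
\end{lemma}
\begin{proof}
Take all nodes from a fixed set of $m$ names. A \emph{strategy} is a tree whose vertices are labelled by orbits, under symmetries, of bags over $\sem t$. The root has two nodes, positioned at the marks. For each demand $(i,f)$ of its label, a vertex has one child, whose orbit contains an answer to that demand. This condition does not depend on the representative of the parent's orbit. We say that the nodes of $X_f$ are \emph{shared} with this child.

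A \emph{slot} is a pair $(v,x)$ of a vertex and one of its nodes. For $0\le k\le K$, define a directed graph $G_k$ on the slots.
\begin{itemize}
\item \emph{Weak} edges join, in both directions, the two slots of a shared node, and any two slots of one vertex whose positions are $E_k$-related.
\item A \emph{strict} edge leads from $(v,x)$ to $(v,y)$ if $\pi(x)<_k\pi(y)$ in the label of $v$.
\end{itemize}
The strategy is \emph{bounded} if, for some $n$, all paths in all the $G_k$ have fewer than $n$ strict edges.

\smallskip\noindent\emph{Step 1: the pair is good in some $t[n]$ if and only if a bounded strategy exists.}
Unravelling the winning bags over $t[n]$ gives a strategy whose slots have positions in $t[n]$. Along a path of $G_k$, the $E_k$-class of the position is constant on weak edges and increases on strict ones. So the strategy is bounded.

Conversely, take a strategy with bound $n$. Let $\rho_k(v,x)<n$ be the largest number of strict edges on a path of $G_k$ ending in $(v,x)$. A point of $t[n]$ is determined by its address together with a repetition number for each star on that address. Assign to the slot $(v,x)$ the point with the address prescribed by the label of $v$, using repetition $\rho_k(v,x)$ in a star over $k$-terms. The two slots of a shared node receive the same point.

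We check that the resulting bag at $v$ lies in the orbit labelling $v$. Nodes with equal old positions receive equal points. Otherwise, say, $\pi(x)<_k\pi(y)$. Then the two slots have equal values of $\rho_j$ for all $j>k$, so their new points lie in a common $E_{k+1}$-class. If their addresses enter different factors there, these factors determine the order, as they did before. If they enter the same factor, it is a star, and $\rho_k(v,x)<\rho_k(v,y)$ gives the correct order. Lemma~\ref{lem:sym} now applies. The new bags therefore form a closed set over $t[n]$, and the root bag is still at the marks.

\smallskip\noindent\emph{Step 2: deciding whether a bounded strategy exists.}
Call a strategy \emph{tame} if no $G_k$ has an infinite forward or backward path with infinitely many strict edges. Bounded strategies are tame. After padding to uniform branching, the tame strategies are recognised by a two-way alternating parity automaton of elementary size. It checks the labels locally, follows all forward and backward paths universally, and demands finitely many strict edges on each. By Fact~\ref{fact:aut}, it suffices to show that a regular tame strategy is bounded.

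Fix $k$, and call the isomorphism type of a subtree its \emph{kind}. We describe the finite paths of $G_k$ by a finite context-free grammar whose only terminal records a strict edge. The nonterminal $(\kappa,x,y)$ stands for the paths inside a subtree of kind $\kappa$ that lead from the root slot $x$ to the root slot $y$. Either end may instead be the symbol $\bullet$, which leaves that end unrestricted. The productions give
\begin{itemize}
\item an empty path or a single edge at the root;
\item a concatenation $(\kappa,x,z)(\kappa,z,y)$ with $z\ne\bullet$;
\item a descent $(\kappa',x,y)$ into a child of kind $\kappa'$ with which the ends other than $\bullet$ are shared.
\end{itemize}
Cutting a path at its visits to the root shows that all finite paths are generated.

If the number of strict edges is unbounded, then some nonterminal $Z=(\kappa,x,y)$ derives $\alpha Z\beta$, where $\alpha,\beta$ are terminal words and $\alpha\beta$ is nonempty. An end $\bullet$ is inherited only by the outermost nonterminal on its side. So $\alpha$ is empty if $x=\bullet$, and $\beta$ is empty if $y=\bullet$. Iterate this derivation from a vertex of kind $\kappa$. If $\alpha$ is nonempty, its paths join into an infinite forward path with infinitely many strict edges. If $\beta$ is nonempty, we get such a backward path. Either contradicts tameness.
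\end{proof}

\begin{lemma}\label{lem:pattern}
For a $(K{+}1)$-pattern $p$, one can decide in time elementary in $|p|+|\varphi|+K$ whether $p(n)$ is good for some $n\ge2$.
\end{lemma}
\begin{proof}
Properness does not depend on $n\ge2$, so assume that it holds. A \emph{pointing} of $p$ is obtained by moving two marks from the root of its syntax tree down to leaves. At a concatenation, each mark chooses a factor. A subexpression $e^\sharp$ that receives a mark is rewritten in one of two ways.
\begin{itemize}
\item It becomes $e\,e^\sharp$ or $e^\sharp e$, and the marks it received enter the new copy of $e$.
\item If it received both marks, it may instead become $e^\sharp e\,e$, $e\,e^\sharp e$ or $e\,e\,e^\sharp$, and one mark enters each new copy.
\end{itemize}
There are elementarily many pointings $q$, each of elementary size, and their marks lie outside every $\sharp$. Induction on $p$ gives the following, for $n\ge2$.
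\begin{enumerate}
\item For every pointing $q$, some embedding of $p(n)$ into $q(n)$ has both marks in its image. At each rewritten power, keep the marked copies and enough others to make $n$ in total.
\item Every pair of points of $p(3n+2)$ is the image of the marks under an embedding of $q(n)$, for some pointing $q$. Indeed, the pair meets at most two of the $3n+2$ copies in a power, so some run of $n$ consecutive copies avoids it.
\end{enumerate}
Hence $p(n)$ is good for some $n\ge2$ if and only if, for every pointing $q$ whose marks form a relevant pair, that pair is good in some $q(n)$. For the ``if'' direction we use that $q(n)$ embeds into $q(n+1)$, preserving the marks, so that one $n$ serves all pointings.

Translate $q$ into a term $t$, level by level. Within each level, replace every outermost $e^\sharp$ by $\Gamma^*$, where $\Gamma$ consists of the translations of the letters of $e$. A high power of a word contains every given word over the same letters as a subsequence. By induction on the level, each $q(n)$ therefore embeds into some $t[n']$, and each $t[n]$ into some $q(n')$, preserving the marks. Now apply Lemma~\ref{lem:bounded}.
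\end{proof}

By \eqref{eq:fincrit} and Lemma~\ref{lem:pattern}, finite satisfiability is decidable in time elementary in $|\varphi|$ and the total size of $P_{K+1}$. For a fixed shape, \eqref{eq:absorb} bounds this by $\tow^{(L)}(e(|\varphi|))$ with $e$ elementary. In general it is at most $\tow^{(O(K))}(|\varphi|)$. This completes the proof of Theorem~\ref{thm:fin}.

\section{Hierarchies of Unbounded Depth}\label{sec:wqo}

\begin{proof}[Proof of Theorem~\ref{thm:wqo}]
Let skeletons now be countable coloured models of $T$. The first assertion of Lemma~\ref{lem:skeleton} holds with the same proof, in the global case. That proof needs only that the axioms are universal and equality-free, and that distinguished guards have at most two variables.

Fix $g$ and a set of $m$ node names. For each of the finitely many pairs $(X,\tau)$, define formulas $\theta^{X,\tau}_n$ about the positions of the nodes. The formula $\theta_0$ says that we have a bag. The formula $\theta_{n+1}$ adds to $\theta_n$ that every demand has an answer satisfying its own $\theta_n$. Over proper skeletons, these formulas can be written existentially. Let $\Sigma_n$ consist of $T$, properness, and the statement that every pair of ordinary points carries a two-node bag satisfying $\theta_n$. Let $\sigma_n$ say that $\theta_n^{X,\tau}$ implies $\theta_{n+1}^{X,\tau}$, for all $(X,\tau)$.

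A good skeleton satisfies every $\Sigma_n$, and a countable model of $\Sigma_n\cup\{\sigma_n\}$ is a good skeleton. Using (b), search for an $n$ such that $\Sigma_n$ is inconsistent or $\Sigma_n\cup\{\sigma_n\}$ is consistent. It remains to prove that this search ends.

Suppose that every $\Sigma_n$ is consistent. By compactness so is their union $\Sigma$. As a $\forall\exists$-theory, $\Sigma$ has an existentially closed model $M$. Fix $j\le m$. For $\bar a\in M^j$, let $I(\bar a)$ be the set of isomorphism types of finite substructures of $(M,\bar a)$ with the tuple marked. Marks can be coded by colours, so by (a) these types are well-quasi-ordered. The union of all the $I(\bar a)$ is therefore a finite union of downward closed directed sets $I_1,\dots,I_s$.

Each $I(\bar a)$ is directed, so it is contained in some $I_i$. By compactness, an elementary extension $M'$ of $M$ has a tuple $\bar b$ with $I_i\subseteq I(\bar b)$. Since $I(\bar a)\subseteq I(\bar b)$, compactness also embeds $(M,\bar a)$ into an elementary extension of $(M',\bar b)$. That extension satisfies $\Sigma$, so existential closedness gives $I(\bar b)\subseteq I(\bar a)$. Hence $I(\bar a)=I_i$.

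Thus $M$ realises only finitely many existential types of $j$-tuples. For each $(X,\tau)$, the decreasing sets defined by the formulas $\theta_n^{X,\tau}$ are unions of such types. So they stabilise, and $M\models\sigma_n$ for some $n$.
\end{proof}

\paragraph{Examples.}
Forests are the preorders in which any two upper bounds of an element are comparable. For a second example, take any family of sets in which two members are always nested or disjoint, and consider the relation ``some member contains $x$ and $y$ but not $z$''. The class of these ternary relations is pseudo-elementary and closed under pullbacks along arbitrary maps, so it has equality-free universal axioms.

In both examples a finite coloured model is described by a finite tree whose vertices are labelled by multisets of colours. Condition (a) then follows from Kruskal's theorem \cite{Kru60}. Condition (b) follows from the decidability of the first-order theory of coloured tree orders, a standard consequence of Rabin's theorem \cite{Rab69}.

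\section{Related Work}\label{sec:related}

\paragraph{Two variables.}
Two-variable logic has been studied with nested data on words \cite{BB07}, and with a linear order and a total preorder \cite{SZ12}. With any number of nested total preorders, its finite satisfiability problem is \NExpTime-complete, and it becomes \textsc{ExpSpace}-complete when successors are added \cite{FKM25}. By Theorem~\ref{thm:fin}, four guarded variables raise the first of these bounds to $\mathbf F_4$.

\paragraph{More variables.}
Constant-free $\GF$ and $\TGF$ are decidable with transitive relations that occur only as guards \cite{ST04,KM20}. That restriction rules out axioms for totality and nesting. Fiuk \cite{Fiu26b} recently proved that Maslov's class $\overline{\mathrm K}$ is decidable with one equivalence relation.

\paragraph{Origins of the tools.}
Bags are a variant of the types and mosaics used for guarded logics \cite{Gra99,RS18}. Our treatment of unordered levels is a counterpart of the truncation in \cite{Fiu26}, which limits the number of classes of each sort. Terms with dense shuffles go back to L\"auchli and Leonard \cite{LL66}, and the first cut in Lemma~\ref{lem:fincover} is H\'ebrard's arch factorisation \cite{Heb91}. Replacing a boundedness condition by an $\omega$-regular one that agrees with it on regular objects is a technique from logics with integer constraints \cite{DD07,LOS20,DQ23}. The finiteness of the set of existential types in Section~\ref{sec:wqo} adapts an idea of Pouzet \cite{Pou72}.

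\section{Concluding Remarks}\label{sec:remarks}

\paragraph{Undecidable extensions.}
A linear order on individual elements defines equality and guards every pair. The G\"odel class with identity \cite{Gol84} then embeds, so the orders must act on classes.

Nor can we add the successor relation of even one total preorder. Mark one class as zero, and let $P_q(x,y)$ describe a configuration of a two-counter machine, with the distances of $x$ and $y$ from zero as the counter values. Each instruction is a three-variable rule. Require the initial configuration and forbid the halting state. The resulting sentence is satisfiable exactly when the run is infinite. It is finitely satisfiable exactly when the run is infinite and its counters are bounded. Both properties are undecidable.

\paragraph{An open case.}
For finite satisfiability with exactly three variables and $L\ge1$, we have proved decidability but have not determined the complexity. The lower bounds of Theorem~\ref{thm:sat} apply, since their reductions produce finite models. Lemma~\ref{lem:tower}, however, uses a fourth variable, and we do not know whether the three-variable problem is elementary for each fixed shape.

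\end{document}
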